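\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{\noindent{\bf Proof}:}{\hfill$\Box$\vskip 4mm}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\sr}{\rightarrow}
\newcommand{\zz}{{\bf Z}}
\newcommand{\cc}{{\bf C}}
\newcommand{\Hh}{{\mathbb H}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lva}{\langle\!\langle}
\newcommand{\rva}{\rangle\!\rangle}

\begin{document}
\begin{center}
{\Large\bf An exact sequence for two symbols in $K^M_*/2$\\
with applications to quadratic forms}
\end{center}
\begin{center}
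Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm
\tableofcontents

\subsection{Introduction}

All fields in this paper have characteristic zero, and $K_*(k)$ stands for
$K^M_*(k)/2$. Orlov, Vishik and Voevodsky \cite{OVV} described the kernel and
the image of multiplication by a symbol $\beta$ on the ring $K_*(k)$. Our aim
is to do the same on the quotient of $K_*(k)$ by a second symbol $\alpha$.

Call symbols $\alpha,\beta$ of degrees $m\le n$ {\it linked} if they can be
written as
$$\alpha=\{a_1,\dots,a_{m-1},a\},\qquad
\beta=\{a_1,\dots,a_{m-1},b_m,\dots,b_n\}.$$
For $m=1$ every pair is linked. The main theorem (Theorem \ref{final}) says
that for a linked pair the sequence
$$\bigoplus_E K_*(E)\stackrel{\Tr}{\sr}K_*(k)\stackrel{\cdot\beta}{\sr}
K_{*+n}(k)/(\alpha)\sr K_{*+n}(k(\alpha,\beta))$$
is exact. Here $E$ runs over the extensions of degree at most $2$ over which
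$\alpha$ divides $\beta$, and $k(\alpha,\beta)$ is the function field of the
product of the two norm quadrics. The theorem also identifies the common
annihilator of $\alpha$ and $\beta$ with the ideal of norms from their common
splitting fields. The main theorem of \cite{OVV}, which we use in the proof,
is the case $\alpha=0$.

The sequence of \cite{OVV} has been carried over to odd primes by Merkurjev
and Suslin \cite{MS} and by Weibel and Zakharevich \cite{WZ}, in both cases
for a single symbol. For two symbols, the one case that we know to have been
settled in all degrees is $m=n=1$. These are the exact sequences for a
biquadratic extension, conjectured by Merkurjev and Tignol \cite{MT} and by
Kahn, and proved by Positselski \cite{Pos}. Results in low degrees are due to
Peyre \cite{Pey} for products of conics and to Matzri \cite{Mat}. For three
symbols the kernel of restriction can be larger than the ideal they generate,
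even if all three have degree one \cite{ART}.

One would like to have the sequence for every pair of symbols. We show that
this is impossible. For all $n\ge m\ge 3$ there is a pair with $m-3$ common
slots for which it is not exact (Theorem \ref{counter}). We do not decide the
one intermediate case, that of $m-2$ common slots, which includes an arbitrary
pair of quaternion algebras.

The proof of the main theorem has two parts. In Section 2 we assume $m<n$ and
follow the plan of \cite{Vo1,OVV}: Milnor operations move a class to a degree
where it can be compared with zero-cycles on a quadric. The quadric we use is
the one that makes $\alpha$ divide $\beta$ generically. Its form is a subform
of a twisted Pfister form in the sense of Hoffmann \cite{Hof}. The idea of
cutting the motive of a quadric into pieces over a \v{C}ech scheme is taken
from Voevodsky and from Vishik \cite{Vi}. In Section 3 we pass to extensions of
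degree $2$ and deduce the case $m=n$. Section 4 contains the counterexample.
In Section 5 we apply the results to quadratic extensions, to Witt kernels and
to Massey products.

\subsection{An exact sequence for $K^M_*/(2,\alpha)$}

A symbol $\alpha=\{a_1,\dots,a_m\}$ is always taken with a presentation. We
write $\pi_\alpha=\lva a_1,\dots,a_m\rva$ for its Pfister form and $X_\alpha$
for the norm quadric, defined by
$q_\alpha=\lva a_1,\dots,a_{m-1}\rva\perp\la -a_m\ra$. It has a point over a
field $E$ exactly when $\alpha_E=0$. Let $k(\alpha)$ be the function field of
(a component of) $X_\alpha$, and put $k(\alpha,\beta)=k(\alpha)(\beta)$. By
\cite[Theorems 2.1 and 3.2]{OVV} the sequence
\begin{equation}\label{ovv}
\bigoplus_{x\in (X_\alpha)_{(0)}}K_*(k(x))\stackrel{\Tr}{\sr}K_*(k)
\stackrel{\cdot\alpha}{\sr}K_{*+m}(k)\sr K_{*+m}(k(\alpha))
\end{equation}
is exact, and the closed points of degree at most $2$ suffice.

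Throughout this section $\alpha,\beta$ is a linked pair with $m<n$, written as
in the introduction, and $\gamma=\{a_1,\dots,a_{m-1}\}$. Write
$\pi_\beta=\pi_\gamma\perp\varphi$, and let $Z$ be the projective quadric of
the form $\psi=\varphi\perp\la a\ra$.

\begin{theorem}\label{main}
The following sequences are exact:
\begin{equation}\label{seqA}
\bigoplus_{x\in Z_{(0)}}K_*(k(x))\stackrel{\Tr}{\sr}K_*(k)
\stackrel{\cdot\beta}{\sr}K_{*+n}(k)/(\alpha)\sr K_{*+n}(k(\alpha,\beta)),
\end{equation}
\begin{equation}\label{seqB}
\bigoplus_{x\in (X_\alpha\times X_\beta)_{(0)}}K_*(k(x))
\stackrel{\Tr}{\sr}K_*(k)
\stackrel{(\alpha,\beta)}{\longrightarrow}K_{*+m}(k)\oplus K_{*+n}(k).
\end{equation}
\end{theorem}

We shall construct a map $\lambda$ which divides by $\beta$ modulo $\alpha$.
It is obtained by applying Milnor operations and then comparing a motive $R$,
built from $X_\alpha$, with a motive $P$, built from $Z$. We begin with the
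property of $Z$ which explains its role.

\begin{lemma}\label{points}
The quadric $Z$ has a point over an extension $E/k$ if and only if
$\beta_E\in(\alpha_E)$.
\end{lemma}
\begin{proof}
In the Witt ring $\psi=\pi_\beta-q_\alpha$, and
$\dim\psi=\dim\pi_\beta-\dim q_\alpha+2$. So $\psi_E$ is isotropic if and only
if $q_\alpha$ is a subform of $\pi_\beta$ over $E$. If $\beta_E=0$, both
conditions of the lemma hold, because $\dim q_\alpha\le 2^{n-1}$. If
$\beta_E\ne0$, the subform theorem shows that each of them is equivalent to
the divisibility of $\pi_\beta$ by $\pi_\alpha$ over $E$.
\end{proof}

By the lemma and the projection formula, (\ref{seqA}) is a complex, and so is
(\ref{seqB}). If $\alpha=0$ or $\beta\in(\alpha)$, the theorem follows at once
from (\ref{ovv}). We therefore assume that
$$\alpha\ne 0,\qquad \beta\notin(\alpha).$$
Put
$$c=\dim X_\alpha=2^{m-1}-1,\qquad d=\dim X_\beta=2^{n-1}-1,\qquad
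s=d-c\ge 1.$$
The dimension of $Z$ is $e=d+s$.

We work in the triangulated category of motives over $k$ with
$\zz/2$-coefficients. Its unit is $\one$, we write $A\{i\}=A(i)[2i]$, and a
simplicial scheme and its motive are denoted by the same letter. For a motive
$A$ put
$$\Hh^r(A)=\bigoplus_q H^{q+r,q}(A,\zz/2).$$
This is a module over $K_*(k)=\Hh^0(k)$. We have
$\Hh^r(A\{i\})=\Hh^{r-i}(A)$ and $\Hh^r(A[1])=\Hh^{r-1}(A)$. The following
known facts will be used.

\medskip\noindent{\bf (A)} Let $W$ be a smooth projective variety of dimension
$w$. Then $\Hh^r(W)=0$ for $r>w$, and $H^{p,q}(W,\zz/2)=0$ for $p>2q$. The
dual of $M(W)$ is $M(W)\{-w\}$, and the fundamental class $\one\{w\}\sr M(W)$
induces the push-forward. The image of $\Hh^w(W)\sr K_*(k)$ is the sum of the
images of the transfers from the closed points of $W$ (see the proof of
\cite[Proposition 2.5]{OVV}). Smooth simplicial schemes have no cohomology of
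negative weight.

\medskip\noindent{\bf (B)} Let $\check C(W)$ be the \v{C}ech simplicial scheme
of $W$. If $\check C(W)\otimes A\sr A$ is an isomorphism, then
$\Hom(A,\check C(W)\otimes B)=\Hom(A,B)$ for every $B$ (see \cite{Vo3}). On
such motives $A$, multiplication by a cohomology class of $\check C(W)$ is
defined and commutes with all morphisms.

The map $\Hh^r(k)\sr\Hh^r(\check C(W))$ is bijective for $r\le0$.
Multiplication by the generator $\tau$ of $H^{0,1}(k,\zz/2)$ is injective on
$\Hh^r(\check C(W))$ for $r\le1$. For connected $W$ it identifies
$\Hh^1(\check C(W))$ with the kernel of $K_*(k)\sr K_*(k(W))$. See
\cite[\S6]{Vo1} and \cite[Lemma 2.2, Proposition 2.3]{OVV}. For $z$ in this
kernel we denote by $\delta_z$ the class with $\tau\delta_z=z$.

\medskip\noindent{\bf (C)} The Milnor operation $Q_i$ is stable, maps $\Hh^r$
to $\Hh^{r+2^i}$ and raises the weight by $2^i-1$. If $y$ is killed by all the
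$Q_j$, then $Q_i(xy)=Q_i(x)y$ by the Cartan formula
\cite[Proposition 13.4]{Vo2}. For reasons of degree this applies to elements
of $K_*(k)$, to elements of $\Hh^{\dim W}(W)$ and to Thom classes. We put
$$Q=Q_{n-1}\cdots Q_0:\ \Hh^r\sr\Hh^{r+2d+1}.$$

\medskip\noindent{\bf (D)} Let $\X_\beta=\check C(X_\beta)$. The Rost motive
$M_\beta$, a direct summand of $M(X_\beta)$, fits into a distinguished
triangle
\begin{equation}\label{rost}
\X_\beta\{d\}\sr M_\beta\sr\X_\beta\stackrel{\mu}{\sr}\X_\beta\{d\}[1]
\end{equation}
\cite[Theorems 4.3 and 4.4]{Vo1}. Its arrows are the fundamental class, the
structure map, and multiplication by a class
$\mu\in H^{2d+1,d}(\X_\beta,\zz/2)$, which is nonzero when $\beta\neq0$. The
operation $Q$ is injective on $\Hh^1(\X_\beta)$, and
$$Q\delta_\beta=\mu^2.$$
Indeed, by \cite[Lemmas 2.6 and 2.7]{OVV} the operation $Q_{n-2}\cdots Q_0$ is
injective on $\Hh^1(\X_\beta)$ and sends $\delta_\beta$ to $\mu$. The proof of
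the first of these lemmas covers $Q_{n-1}$ as well. Finally, (\ref{rost}) and
(A) give $H^{4d+2,2d}(\X_\beta,\zz/2)=\{0,\mu^2\}$.

\medskip
Now put
$$\X=\check C(Z),\qquad \Y=\X\times X_\alpha .$$
By Lemma \ref{points}, over a field which splits $\alpha$ the quadric $Z$ is
isotropic if and only if $X_\beta$ is. Hence
$$\Y\simeq\X_\beta\times X_\alpha\simeq
\check C(X_\alpha\times X_\beta)\times X_\alpha .$$
In particular $\mu$ and $\delta_\beta$ define classes on $\Y$. Tensoring
(\ref{rost}) with $M(X_\alpha)$ gives a triangle
\begin{equation}\label{rostY}
\Y\{d\}\sr M_\beta\otimes M(X_\alpha)\sr\Y\stackrel{\mu}{\sr}\Y\{d\}[1].
\end{equation}
Let $f:\X\{c\}\sr\Y$ be given by the fundamental class of $X_\alpha$, and let
$p_*:\Hh^r(\Y)\sr\Hh^{r-c}(\X)$ be the push-forward it induces. Note that
$p_*(1)=0$: this class has negative weight if $c>0$, and equals $2$ if $c=0$.
So $p_*$ kills every class pulled back from $\X$.

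Define $P$ and $R$ by the triangles
\begin{eqnarray}
&\X\{e\}\sr M(Z)\sr P\stackrel{\partial}{\sr}\X\{e\}[1],&\label{defP}\\
&\Y\{s\}\sr R\sr\X\stackrel{\mu f}{\longrightarrow}\Y\{s\}[1].&\label{defR}
\end{eqnarray}
The first arrow of (\ref{defP}) is the fundamental class of $Z$. Since
$\Hom(\X\{e\},\X)=0$, the structure map $M(Z)\sr\X$ factors through $P$. We
construct three further morphisms.

By (A) and (B),
$$\Hom(M(Z),\Y\{s\}[1])=H^{2d+1,d}(Z\times X_\alpha,\zz/2)=0 .$$
There are no nonzero morphisms from $\X\{e\}$ to a shift of $\Y\{s\}$, as they
would be classes of weight $d-e<0$. Thus $\Hom(P,\Y\{s\}[1])=0$, and
$P\sr\X$ lifts to a morphism
$$u:P\sr R .$$
Likewise $\Hom(\Y\{s\},M(Z)[1])=H^{2d+1,d}(X_\alpha\times Z,\zz/2)=0$. So the
morphism $\Y\{s\}\sr\X\{e\}[1]$ defined by the class $\mu$ is of the form
$\partial v$ for some
$$v:\Y\{s\}\sr P .$$
Finally $\Hom(\Y\{s\},\X)=0$, because $s>0$. Therefore $uv$ factors through
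the first arrow of (\ref{defR}), and this defines an endomorphism
$$\theta:\Y\sr\Y .$$

\begin{lemma}\label{mult}
One has $\theta^*(1)=1$ and $\theta f=f$.
\end{lemma}
\begin{proof}
Both assertions are equalities in $H^{0,0}(\Y,\zz/2)=\zz/2$. They can be
checked over an algebraically closed field $\Omega$ containing $E=k(\alpha)$
and $F=k(Z)$. A bar will denote the base change to $\Omega$, where all our
motives become sums of Tate motives $\one\{i\}$.

Let $h$ be the hyperplane class of $Z$. If $m\ge2$, then
$\CH_d(\bar Z)/2=\CH^s(\bar Z)/2$ has order $2$ and is generated by $h^s$. If
$m=1$, its nonzero elements are the classes $l,l'$ of the two families of
maximal linear subspaces, and $h^s=l+l'$. The classes $l,l'$ are not defined
over $E$, by Springer's theorem: $\beta_E\neq0$ by (\ref{ovv}), so $Z_E$ is
anisotropic. They are not defined over $F$ either, since the discriminant $a$
of $\psi$ is not a square in $F$. In all cases, then, $h^s$ is the only
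nonzero element of this group which is defined over $E$ or over $F$.

{\it Over $E$.} Here $\X=\X_\beta$. A rational map from $X_\beta$ to $Z$ gives
a morphism $M_\beta\sr M(Z)$ over $\X$. Compose it with $M(Z)\sr P\sr R$, and
complete the result to a morphism of triangles from (\ref{rost}) to
(\ref{defR}) which is the identity on $\X$. The component
$\X\{d\}\sr\Y\{s\}$ is an element $\epsilon\in H^{0,0}(\Y_E,\zz/2)$ such that
$\epsilon\mu=\mu$ on $\Y_E$. Every component of $(X_\alpha)_E$ has a rational
point and $\beta_E\ne0$, so $\mu$ is nonzero on every component of $\Y_E$.
Hence $\epsilon=1$, that is, this component is the fundamental class. So
$\bar u$ sends a $d$-dimensional cycle defined over $E$ to $[X_\alpha]$, and
therefore
\begin{equation}\label{uh}
\bar u(h^s)=[X_\alpha].
\end{equation}
The transpose of the same correspondence gives a morphism
$M(Z)\sr M_\beta\{s\}$ compatible with the fundamental classes. It induces a
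morphism $P\sr\X\{s\}$ whose composition with $\mu$ is $\partial$. Composing
this morphism with $v$ we get $\epsilon'\in H^{0,0}(\Y_E,\zz/2)$ with
$\epsilon'\mu=\mu$. As before $\epsilon'=1$, and so
\begin{equation}\label{vh}
\bar v^*(h^s)=1\in\CH^0(\bar X_\alpha)/2 .
\end{equation}

{\it Over $F$.} Here $\X=\one$, the triangles (\ref{defP}) and (\ref{defR})
split, and $u,v$ are morphisms of Chow motives. We have
$\psi_F\cong\la1,-1\ra\perp\psi_1$ with
$\psi_1\perp q_\alpha\cong\pi_\beta$. If $Z_1$ is the quadric of $\psi_1$,
then $M(Z_1)\{1\}$ is a direct summand of $M(Z_F)$.

By a theorem of Rost \cite{R} (see \cite[\S7]{KM}), if a Pfister neighbor
$\rho$ has complementary form $\rho'$ and $\dim\rho-\dim\rho'=2t$, then the
motive of the quadric of $\rho'$, twisted by $\{t\}$, is a direct summand of
the motive of the quadric of $\rho$. (When the Pfister form is hyperbolic this
is the decomposition of an isotropic quadric.) Hence $M(X_\alpha)\{s-1\}$ is a
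direct summand of $M(Z_1)$ for $s>1$. This is also true for $s=1$, where
$\psi_1$ and $q_\alpha$ are binary forms of the same discriminant. We obtain
morphisms over $F$
$$M(X_\alpha)\{s\}\stackrel{i}{\sr}M(Z)\stackrel{j}{\sr}M(X_\alpha)\{s\},
\qquad ji={\rm id}.$$
By a count of ranks, $\bar i\bar j$ is the identity on all Tate summands
$\one\{t\}$ of $M(\bar Z)$ with $s\le t\le d$. Thus, over $\Omega$, $\theta$
is the composition of the two self-correspondences $ui$ and $jv$ of
$(X_\alpha)_F$.

The classes $\bar i[X_\alpha]$ and $\bar j^*(1)$ are nonzero and defined over
$F$, so both equal $h^s$. By (\ref{uh}) and (\ref{vh}), the correspondence
$ui$ preserves the fundamental class and $jv$ preserves the structure map. So
each of them has odd degree over one of the two factors.

The quadric $(X_\alpha)_F$ is anisotropic by the subform theorem, because
$\dim\psi>2^m$, and its first Witt index is $1$. For such a quadric the
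degrees of a self-correspondence over the two factors are congruent modulo $2$
\cite[\S75]{EKM}. Hence $ui$ and $jv$ have odd degree over both factors, and
the same holds for $\theta$.
\end{proof}

By Lemma \ref{mult} and (B), the map $\theta^*$ commutes with multiplication
by $\mu$, fixes every class pulled back from
$\check C(X_\alpha\times X_\beta)$, and satisfies $p_*\theta^*=p_*$.

Let $C$ be the cone of the fundamental class $\one\{c\}\sr M(X_\alpha)$. There
is an exact sequence
\begin{equation}\label{seqC}
\Hh^{r-c-1}(\X)\sr\Hh^r(\X\otimes C)\sr\Hh^r(\Y)
\stackrel{p_*}{\sr}\Hh^{r-c}(\X).
\end{equation}
By \cite[Theorem 2.11]{Vo1} there are a vector bundle $V$ of some rank $N$ on
$X_\alpha$ and a map of pointed spaces $T^{N+c}\sr Th(V)$ which becomes the
fundamental class under the Thom isomorphism. The reduced motive of its cone
is $C\{N\}$. So the Milnor operations act compatibly on $\Hh^*(C)$ and on
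$\Hh^*(\X\otimes C)$. By (C) they commute with the map $w\mapsto w|_\Y$ in the
middle of (\ref{seqC}).

\begin{proposition}\label{lambda}
For every $r\ge0$ there is a homomorphism of $K_*(k)$-modules
$$\lambda:\Hh^{r+1}(\X\otimes C)\sr
{\rm coker}\bigl(\Hh^{r+e}(Z)\sr\Hh^r(\X)\bigr)$$
which lowers the weight by $n-1$ and vanishes on the image of
$\Hh^{r+1}(C)$. If $y\in\Hh^r(\X)$ represents $\lambda(w)$, then on $\Y$
\begin{equation}\label{key}
\mu^2y=\theta^*Q(w|_\Y).
\end{equation}
\end{proposition}
\begin{proof}
Apply the octahedral axiom to the composition
$$\X\stackrel{f}{\sr}\Y\{-c\}\stackrel{\mu}{\sr}\Y\{s\}[1].$$
In view of (\ref{rostY}) and (\ref{defR}) it gives a triangle
$$\X\otimes C\{-c\}[-1]\stackrel{\kappa}{\sr}R\sr
M_\beta\otimes M(X_\alpha)\{-c\}\sr\X\otimes C\{-c\}.$$
Moreover $(\kappa^*\omega)|_\Y=\mu\cdot(\omega|_\Y)$ for every class $\omega$
on $R$, where $\omega|_\Y$ is the pull-back along $\Y\{s\}\sr R$. By (A), the
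groups $\Hh^t$ of the third term vanish for $t>d$. Hence
$$\kappa^*:\Hh^{r+e+1}(R)\sr\Hh^{r+2d+2}(\X\otimes C)$$
is bijective. Since $\Hh^{r+e+1}(Z)=0$, the map $\partial^*$ identifies the
cokernel in the statement with $\Hh^{r+e+1}(P)$. We set
$$\lambda=(\partial^*)^{-1}\circ u^*\circ(\kappa^*)^{-1}\circ Q .$$
This map is $K_*(k)$-linear, and it changes the weight by
$(2d+1-n)-c-e=1-n$. It vanishes on the image of $\Hh^{r+1}(C)$, because
$\Hh^t(C)=0$ for $t>c+1$.

Let $\omega=(\kappa^*)^{-1}Qw$ and $g=\omega|_\Y$. Then $\mu g=Q(w|_\Y)$, and
$$\theta^*g=v^*u^*\omega=v^*\partial^*y=\mu y .$$
Multiplying the last equality by $\mu$ gives (\ref{key}).
\end{proof}

The three exactness statements of Theorem \ref{main} now follow.

\begin{lemma}\label{right}
The kernel of $K_*(k)\sr K_*(k(\alpha,\beta))$ is the ideal $(\alpha,\beta)$.
\end{lemma}
\begin{proof}
Let $z$ lie in the kernel, and pull back
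$\delta_z\in\Hh^1(\check C(X_\alpha\times X_\beta))$ to $\Y$. We have
$\tau p_*\delta_z=p_*z=0$, so $p_*\delta_z=0$ by (B). By (\ref{seqC}) there is
$w_z\in\Hh^1(\X\otimes C)$ with $w_z|_\Y=\delta_z$.

Let $y\in\Hh^0(\X)=K_*(k)$ represent $\lambda(w_z)$. Since $\theta^*$ fixes
$Q\delta_z$, formula (\ref{key}) reads $Q(\delta_\beta y)=Q\delta_z$. Restrict
this to the generic point of $X_\alpha$, where $\Y$ becomes $\X_\beta$. By (D)
we get $z=\beta y$ over $k(\alpha)$, and by (\ref{ovv})
\begin{equation}\label{div}
z\equiv\beta y \pmod{(\alpha)} .
\end{equation}
\end{proof}

\begin{lemma}\label{left}
If $\beta x\in(\alpha)$, then $x$ is a sum of transfers from closed points of
$Z$.
\end{lemma}
\begin{proof}
Take $z=\beta$ in the previous proof, and choose $w_\beta$ of weight $n-1$.
Then $y\in K_0(k)$, and $y=1$ by (\ref{div}), since $\beta\notin(\alpha)$. So
$x$ represents $\lambda(w_\beta x)$. By (A) and Proposition \ref{lambda} it
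suffices to show that $w_\beta x$ comes from $\Hh^1(C)$.

Write $\beta x=\alpha x'$. Then $\delta_\beta x=\delta_\alpha x'$ on
$\check C(X_\alpha\times X_\beta)$. The class $\delta_\alpha$ is defined on
$\check C(X_\alpha)$, so $(w_\beta x)|_\Y$ comes from $\Hh^1(X_\alpha)$.
Compare the exact sequence
$$\Hh^{-c}(k)\sr\Hh^1(C)\sr\Hh^1(X_\alpha)\sr\Hh^{1-c}(k)$$
with (\ref{seqC}). By (B) and the vanishing of $\Hh^1(k)$, the comparison map
is bijective on the first term and injective on the last one. A diagram chase
gives the claim.
\end{proof}

\begin{lemma}\label{common}
If $\alpha x=\beta x=0$, then $x$ is a sum of transfers from closed points of
$X_\alpha\times X_\beta$.
\end{lemma}
\begin{proof}
By (\ref{ovv}) and (A), $x=p_*\xi$ for some $\xi\in\Hh^c(X_\alpha)$. The class
$p_*(\delta_\beta\xi)\in\Hh^1(\X)$ is zero, because its product with $\tau$ is
$\beta x$. So $\delta_\beta\xi=w|_\Y$ for some $w\in\Hh^{c+1}(\X\otimes C)$.
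By (C) and (D), $Q(\delta_\beta\xi)=\mu^2\xi$. Formula (\ref{key}) therefore
gives $y\in\Hh^c(\X)$ with
$$\mu^2(\theta^*\xi+y)=0 .$$
By (\ref{rostY}) and (A), multiplication by $\mu$ is injective on $\Hh^r(\Y)$
for $r>c$, and its kernel on $\Hh^c(\Y)$ consists of push-forwards from
$\Hh^{c+d}(X_\alpha\times X_\beta)$. So $\theta^*\xi+y$ is such a
push-forward. Since $p_*(\theta^*\xi+y)=p_*\xi=x$, we conclude by (A).
\end{proof}

Theorem \ref{main} is proved.

\subsection{Reduction to extensions of degree $2$}

We now give the final form of the result, which includes the case $m=n$.

\begin{theorem}\label{final}
Let $\alpha,\beta$ be linked symbols of degrees $m\le n$ over a field $k$ of
characteristic zero. Then the sequence
\begin{equation}\label{seqF}
\bigoplus_{[E:k]\le2,\ \beta_E\in(\alpha_E)} K_*(E)\stackrel{\Tr}{\sr}K_*(k)
\stackrel{\cdot\beta}{\sr}K_{*+n}(k)/(\alpha)\sr K_{*+n}(k(\alpha,\beta))
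\end{equation}
is exact, and so is the sequence (\ref{seqB}).
\end{theorem}

If $[E:k]\le2$, the $K_*(k)$-module $K_*(E)$ is generated in degrees at most
$1$ \cite[Corollary 5.3]{BT}. So the exactness of (\ref{seqF}) has the
following consequence.

\begin{theorem}\label{gen}
For linked symbols, the ideal $\{x\in K_*(k):\beta x\in(\alpha)\}$ is
generated in degrees at most $1$. In particular $(\alpha)\cap(\beta)$ is
generated by symbols of degree at most $n+1$.
\end{theorem}

Let us prove Theorem \ref{final}. For any smooth quadric, the transfers from
the points of degree at most $2$ have the same image as the transfers from all
closed points \cite[Theorem 3.1]{OVV}. Together with Theorem \ref{main} and
Lemma \ref{points}, this proves both theorems for $m<n$.

Suppose that $m=n$, and write $\alpha=\gamma\{a\}$, $\beta=\gamma\{b\}$. Over
$k'=k((t))$ both theorems hold for the linked pair $\alpha$, $\beta\{t\}$. Let
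$\partial_t:K_*(k')\sr K_{*-1}(k)$ be the residue map and put
$\sigma(y)=\partial_t(\{t\}y)$. The map $\sigma$ is the specialization
attached to the uniformizer $-t$. It is a ring homomorphism, and it is the
identity on $K_*(k)$.

Let $z\in K_*(k)$ vanish over $k(\alpha,\beta)$. By (\ref{ovv}) it is a
multiple of $\beta$ over $k(\alpha)$. Hence $z\{t\}$ vanishes over
$k'(\alpha,\beta\{t\})$, and $z\{t\}=\alpha y_1+\beta\{t\}y_2$. Taking
residues we find $z\in(\alpha,\beta)$.

Next let $\beta x\in(\alpha)$. By Theorem \ref{gen} over $k'$, the element $x$
lies in the ideal generated by the classes $y$ of degree at most $1$ with
$\beta\{t\}y\in(\alpha)$. For such $y$ we have $\beta\sigma(y)\in(\alpha)$.
The image of the first map of (\ref{seqF}) is an ideal. So, applying $\sigma$,
we may assume that $x$ has degree at most $1$. In degree $0$ we can take
$E=k$.

In degree $1$ we have $x=\{g\}$ and $\beta\{g\}=\alpha\{g'\}$, and the
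classical common slot argument applies. Equal symbols have isometric Pfister
forms, so in the Witt ring
$$g\pi_\beta-g'\pi_\alpha=\pi_\beta-\pi_\alpha=a\pi_\gamma-b\pi_\gamma .$$
A comparison of dimensions shows that $g\pi_\beta$ and $g'\pi_\alpha$ have a
common value $g''\ne0$. Then $\beta\{gg''\}=0$ and $\alpha\{g'g''\}=0$, whence
$(\alpha+\beta)\{g''\}=0$. Apply (\ref{ovv}) to the symbols $\beta$ and
$\alpha+\beta=\gamma\{ab\}$. It shows that $x=\{gg''\}+\{g''\}$ is a sum of
transfers from extensions of degree at most $2$ over which $\beta=0$ or
$\beta=\alpha$.

Finally let $\alpha x=\beta x=0$. Over $k'$, the element $x$ is a sum of
transfers $\Tr_{E/k'}(y)$, where $E$ splits $\alpha$ and $\beta\{t\}$. Let
$E_0$ be the residue field of $E$ and $\partial_E$ its residue map. Then
$$\sigma(\Tr_{E/k'}(y))=\Tr_{E_0/k}\,\partial_E(\{t\}y).$$
The field $E_0$ splits $\alpha$, and $\beta\,\partial_E(\{t\}y)=0$. By
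(\ref{ovv}) over $E_0$, the right side is a sum of transfers from fields which
split both $\alpha$ and $\beta$. Hence so is $x=\sigma(x)$, and Theorem
\ref{final} is proved.

\subsection{Symbols which are not linked}

\begin{theorem}\label{counter}
For all $n\ge m\ge3$ there are a field $k\supset\cc$, symbols $\alpha,\beta$
of degrees $m,n$ with $m-3$ common slots, and a symbol $z$ of degree $n+1$
which vanishes over $k(\alpha,\beta)$ but does not belong to
$(\alpha,\beta)$.
\end{theorem}

The proof rests on a failure of the common slot property. The example is
constructed over a rational function field, as is customary in the theory of
multiquadratic extensions since \cite{ART,STW}. In this section $-1$ is a
square, so $\{g,g\}=0$ for all $g$.

\begin{lemma}\label{slots}
There are a field $F\supset\cc$, elements $a_1,a_2,f\in F^*$ and a symbol
$y\in K_2(F)$ with the following properties.
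\begin{enumerate}
\item For each $a\in\{1,a_1,a_2,a_1a_2\}$ the symbol $y$ is a multiple of
$\{af\}$.
\item There is no $g\in F^*$ with $y=\{f,g\}$ and $\{a_1,g\}=\{a_2,g\}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\E$ be an elliptic curve $w^2=f(x)=(x-e_1)(x-e_2)(x-e_3)$ over $\cc$
without complex multiplication. For every field $L\supset\cc$, the $2$-descent
homomorphism
$$\Delta:\E(L)\sr(L^*/L^{*2})^3$$
has kernel $2\E(L)$ and takes traces to norms. Outside the $2$-torsion it is
given by $\Delta_j(S)=x(S)-e_j$. The product of its three components is
trivial.

Let $G=(\zz/2)^2$, with nontrivial characters $\chi_1,\chi_2,\chi_3$. Let $G$
act on $\E^4$, with coordinates $(S_0,R_1,R_2,R_3)$, in the following way. An
element $\sigma$ fixes $S_0$. It fixes $R_i$ if $\chi_i(\sigma)=1$, and
replaces it by $R_i'=S_0-R_i$ otherwise. Put $M=\cc(\E^4)$ and $k_0=M^G$. Let
$k_0(\sqrt{a_i})$ be the fixed field of $\ker\chi_i$, with $a_3=a_1a_2$, and
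put $a_0=1$. We have
$$\E(M)=\E(\cc)\oplus\zz S_0\oplus\bigoplus_i\zz R_i,\qquad
\E(k_0)=\E(\cc)\oplus\zz S_0 .$$
The traces of $S_0$ and $R_i$ from $M$ to $k_0$ are $4S_0$ and $2S_0$.
Consequently
\begin{equation}\label{notrace}
S_0\notin\Tr_{M/k_0}\E(M)+2\E(k_0).
\end{equation}

For $i=1,2,3$ let $S_i=R_i-R_i'$, so that $\sigma S_i=\chi_i(\sigma)S_i$. For
$i=0,\dots,3$ the element $x_i=x(S_i)$ lies in $k_0$, and
\begin{equation}\label{classes}
a_if(x_i)\in k_0^{*2},\qquad a_i(x_i-e_j)(x_0-e_j)\in k_0^{*2}.
\end{equation}
The first relation holds because $G$ acts on $w(S_i)$ through $\chi_i$. For
the second, take $i\ge1$ and put $r=x(R_i)$, $r'=x(R_i')$. These are distinct
conjugate elements of $k_0(\sqrt{a_i})$, and the addition law gives
$$(x_0-e_1)(x_i-e_1)=
\left(\frac{(r-e_1)(r'-e_1)-(e_1-e_2)(e_1-e_3)}{r-r'}\right)^2 .$$
The numerator lies in $k_0$ and the denominator in $\sqrt{a_i}\,k_0$. The same
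applies to $e_2$ and $e_3$.

Let $F=k_0(x)$, $f=f(x)$ and $y_i=\{a_if,\,a_i(x-x_i)\}$. By (\ref{classes}),
on the affine line $y_i$ is unramified away from the points $e_j$, and its
residue at $e_j$ is $x_0-e_j$. Over $k_0((1/x))$ it becomes
$\{a_ix,a_ix\}=0$. Milnor's exact sequence for $k_0(x)$ shows that $y=y_i$
does not depend on $i$. This gives the first property.

Suppose that $g$ is as in the second property. Modulo squares,
$g=g_0p_1\cdots p_l$ with $g_0\in k_0^*$ and distinct monic irreducible
polynomials $p_\nu$. Taking the residues of $\{a_i,g\}$ we see that the field
$k_\nu=k_0[x]/(p_\nu)$ contains a copy of $M$. In particular $p_\nu$ is not
linear, so $y=\{f,g\}$ is unramified at $p_\nu$. Hence $f(x)$ is a nonzero
square in $k_\nu$, and there is a point $T_\nu\in\E(k_\nu)$ whose abscissa is
the class of $x$. Put $T=\sum\Tr_{k_\nu/k_0}T_\nu$. The residue of $y$ at
$e_j$ is
$$\Delta_j(S_0)=g(e_j)=g_0\,\Delta_j(T)\quad\mbox{in } k_0^*/k_0^{*2}.$$
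The product over $j$ shows that $g_0$ is a square, so
$S_0\in T+2\E(k_0)$. But $T$ is a trace from $M$, which contradicts
(\ref{notrace}).
\end{proof}

Let us prove Theorem \ref{counter}. With the data of the lemma, take
$k=F((t_1))\dots((t_n))$ and
$$\alpha=\{a_1t_1,a_2t_2,ft_3,t_4,\dots,t_m\},\qquad
\beta=\{t_1,\dots,t_n\}.$$
Put
$$\alpha'=\{a_1t_1,a_2t_2,t_4,\dots,t_n\},\qquad
\beta'=\{t_1,t_2,t_4,\dots,t_n\},\qquad z=\beta'y .$$
The symbol $y$ is killed by $\{f\}$ and by $\{a_if\}$, hence by $\{a_i\}$. So
we also have $z=\alpha'y$.

Over $k(\alpha,\beta)$ the symbols $\beta'\{t_3\}$ and $\alpha'\{ft_3\}$
vanish. So $\pi_{\beta'}$ represents $t_3$, and $\pi_{\alpha'}$ represents
$ft_3$. The form $\pi_{\beta'}$ is diagonal with monomial entries $t_I$. The
corresponding entries of $\pi_{\alpha'}$ are $a_It_I$, with
$a_I\in\{1,a_1,a_2,a_1a_2\}$. Write $t_3=\sum t_Iv_I^2$ and
$\pi_y=\la1\ra\perp\pi'$. By the first property, $\pi'$ represents every
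$a_If$. Therefore
$$ft_3=\sum_I(a_It_I)(a_If)(v_I/a_I)^2$$
is represented by $\pi_{\alpha'}\otimes\pi'$ as well. Hence
$\pi_{\alpha'}\otimes\pi_y$ is isotropic, and $z$ vanishes over
$k(\alpha,\beta)$.

Suppose that $z\in(\alpha,\beta)$. Taking residues with respect to
$t_n,\dots,t_4$ we get a relation
$$\{t_1,t_2\}y=\{a_1t_1,a_2t_2,ft_3,g\}+\{t_1,t_2,t_3,g'\}$$
over $F((t_1))((t_2))((t_3))$. Multiplying $g$ and $g'$ by the other slots of
their symbols and by squares, we may assume that $g,g'\in F^*$. The ring $K_*$
of this field is the exterior algebra over $K_*(F)$ on
$\{t_1\},\{t_2\},\{t_3\}$. The coefficients of $\{t_1,t_2\}$, $\{t_2,t_3\}$
and $\{t_1,t_3\}$ give $y=\{f,g\}$, $\{a_1,g\}=0$ and $\{a_2,g\}=0$. This
contradicts the second property and proves the theorem.

\subsection{Some applications}

\subsubsection{Quadratic extensions}

Let $L=k(\sqrt a)$ be a quadratic extension. The long exact sequence of Galois
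cohomology and \cite{Vo1} show that $K_*(k)\sr K_*(L)\sr K_*(k)$ is exact. We
prove that the multiples of any symbol form an exact subsequence. For
multiples by classes of degree one this is a lemma of Tignol, in the
generality given to it by Matzri \cite[\S5]{Mat}.

\begin{theorem}
For every symbol $\beta$ over $k$ the sequence
$$\beta K_*(k)\sr\beta K_*(L)\stackrel{\Tr}{\sr}\beta K_*(k)$$
is exact.
\end{theorem}
\begin{proof}
An element of $\beta K_*(L)$ with zero transfer is the restriction of some
$z\in K_*(k)$, and $z$ vanishes over $L(\beta)$. By Theorem \ref{final} with
$\alpha=\{a\}$ we have $z=\{a\}x'+\beta x$. Hence $z_L=(\beta x)_L$.
\end{proof}

\subsubsection{The Witt kernel of two Pfister forms}

Elman, Lam and Wadsworth \cite{ELW} studied when the kernel of the Witt ring
under the passage to the function field of several Pfister forms is generated
by these forms. For a linked pair we obtain this in a form compatible with the
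powers of the fundamental ideal $I$. We put $I^j=W(k)$ for $j\le0$.

\begin{theorem}
Let $J$ be the kernel of $W(k)\sr W(k(\alpha,\beta))$. If $\alpha$ and $\beta$
are linked, then for all $j$
$$J\cap I^j=\pi_\alpha I^{j-m}+\pi_\beta I^{j-n}.$$
On the other hand, there are symbols $\alpha,\beta$ of degree $3$ for which
$J\neq\pi_\alpha W(k)+\pi_\beta W(k)$.
\end{theorem}
\begin{proof}
The right side is contained in the left one. Let $q\in J\cap I^j$. We may
assume that $k$ is finitely generated. By Theorem \ref{final} and the
isomorphisms $I^N/I^{N+1}\cong K_N$ \cite[Theorem 4.1]{OVV}, we can subtract
elements of the right side until $q\in I^N$, with $N$ as large as we wish.

The field $k(\sqrt{-1})$ has finite cohomological dimension. So for large $N$
the group $I^N$ is torsion free and $I^{N+1}=2I^N$ \cite[\S35]{EKM}. The total
signature then identifies $I^N$ with the group of continuous $2^N\zz$-valued
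functions on the space of orderings of $k$. An ordering at which $\pi_\alpha$
and $\pi_\beta$ are both indefinite extends to $k(\alpha,\beta)$, so $q$ has
signature zero there. Hence the signature of $q$ is a sum of two such
functions, supported on the open and closed sets where $\pi_\alpha$,
respectively $\pi_\beta$, is definite. This means that
$q\in\pi_\alpha I^{N-m}+\pi_\beta I^{N-n}$.

For the second assertion take $\alpha,\beta,z$ from the proof of Theorem
\ref{counter}, with $m=n=3$. Then $\pi_z\in J$. Suppose that
$\pi_z=\pi_\alpha q_1+\pi_\beta q_2$. Since $\alpha$ and $\beta$ are linearly
independent, $q_1$ and $q_2$ have even dimension. Reducing modulo $I^5$ we get
$z\in(\alpha,\beta)$, which is false.
\end{proof}

\subsubsection{Triple Massey products}

Identify $K_*(k)$ with the Galois cohomology $H^*(k,\zz/2)$. Matzri
\cite[\S5]{Mat} showed that a defined Massey product $\la\alpha,x,\beta\ra$
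contains zero if $\alpha,\beta$ are symbols and $x$ has degree one. For linked
symbols, and in particular whenever $\alpha$ has degree one, no condition on
$x$ is needed.

\begin{theorem}
Let $\alpha,\beta$ be linked symbols and $x$ a homogeneous class with
$\alpha x=x\beta=0$. Then $0\in\la\alpha,x,\beta\ra$.
\end{theorem}
\begin{proof}
The product is a coset of the homogeneous component of the ideal
$(\alpha,\beta)$ of the appropriate degree. Over $k(\alpha,\beta)$ both outer
entries vanish, so the product reduces to $\{0\}$ there. By Theorem
\ref{final}, its elements lie in $(\alpha,\beta)$. Hence it is the zero coset.
\end{proof}

\end{document}
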